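\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\db}[1]{[\![#1]\!]}

\begin{document}

\title[Validity and Failure of Vertical Equilibrium]
{Two-Phase Darcy Flow in Thin Reservoirs: \\ Validity and Failure of Vertical Equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vertical equilibrium model is the formal limit of the Buckley--Leverett system in a reservoir whose aspect ratio $\eps$ tends to zero. We show that its validity is decided by the sign of $f''(\lambda^2f')'$, where $f$ is the fractional flow function and $\lambda$ is the total mobility. If this quantity is positive on the range of a smooth initial saturation, then the model is locally well-posed, and the full system converges to it at rate $\eps^2$ for as long as the limit stays smooth. If it is negative at some value, then there are smooth data arbitrarily close to that value for which the model has no $H^1$ solution on any time interval. For quadratic relative permeabilities, the model is well-posed for all smooth data if and only if the two fluids have the same viscosity.
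\end{abstract}

\maketitle

\section{Introduction and Main Results} \label{S1}

The {\it Buckley--Leverett system} \cite{BL} governs two incompressible immiscible fluids (water and oil, or brine and carbon dioxide) that share the pores of a homogeneous rock, when gravity and capillarity are neglected. The saturation $S$ of the first fluid and the total velocity $U$ satisfy
\begin{equation} \label{1.1}
S_t+\nabla\cdot(f(S)U)=0 \qquad\text{and}\qquad \nabla\cdot U=0,
\end{equation}
together with {\it Darcy's law} $U=-\lambda(S)\nabla p$. Here $p$ is the pressure. The {\it total mobility} $\lambda=\lambda_1+\lambda_2$ and the {\it fractional flow function} $f=\lambda_1/\lambda$ are determined by the mobilities $\lambda_1(S),\lambda_2(S)$ of the two fluids.

Reservoirs are usually far longer than they are thick. Let $\eps$ be the aspect ratio, and divide the vertical coordinate and the vertical velocity by $\eps$. This leaves \eqref{1.1} unchanged and turns Darcy's law into
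\begin{equation} \label{1.2}
U=\lambda(S)V \qquad\text{and}\qquad (V^h,\eps^2V^z)=-\nabla p,
\end{equation}
where the superscripts denote the horizontal and vertical components. We work on $\Omega:=\T^d\times[0,1]$, with $\T:=\R/\mathbb Z$ and points $y=(x,z)$; the physical cases are $d=1,2$. The walls are impermeable and the total flux $Q\in\R^d$ is given:
\begin{equation} \label{1.3}
V^z=0 \ \text{ on } \partial\Omega \qquad\text{and}\qquad \int_\Omega U^h\,dy=Q.
\end{equation}
Only $\nabla p$, and not $p$, is required to be periodic. We call the system \eqref{1.1}--\eqref{1.3} $(\mathrm P_\eps)$. The system $(\mathrm P_0)$, in which $p$ is independent of $z$, is the {\it vertical equilibrium model}. When $d=1$, it is \eqref{1.1} with
\begin{equation} \label{1.4}
U^h=\frac{Q\,\lambda(S)}{\int_0^1\lambda(S)\,dz} \qquad\text{and}\qquad U^z=-\int_0^z\partial_xU^h\,dz'.
\end{equation}

Vertical equilibrium has long been assumed in reservoir engineering \cite{CDH,ZL}, and Yortsos \cite{Yortsos} obtained \eqref{1.4} as the leading term of an expansion in $\eps^2$. The model is much cheaper to simulate than $(\mathrm P_\eps)$, and it was shown in \cite{AR2} to be essentially the multiscale model for carbon storage from \cite{Guo}. Its miscible version with diffusion underlies the bounds on viscous fingering in \cite{MO,YS}.

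The obstacle to a rigorous theory is that $U^z$ in \eqref{1.4} is one derivative less regular than $S$. The usual energy estimates therefore fail for $(\mathrm P_0)$, and for $(\mathrm P_\eps)$ they give a lifespan that vanishes with $\eps$. Earlier work avoids this by means of smoothing terms. Armiti-Juber and Rohde constructed weak solutions to a regularization of the model \cite{AR1} and to its pseudo-parabolic Brinkman counterpart \cite{AR3}, and Armiti-Juber \cite{Armiti} treated the thin domain limit in the Brinkman setting. Mel'nyk and Rohde \cite{MR} studied thin cylinders in the presence of capillary pressure. To our knowledge, neither the well-posedness of the immiscible model $(\mathrm P_0)$ itself nor the convergence of $(\mathrm P_\eps)$ to it has been decided. The hydrostatic Euler equations have the same loss of a derivative. They are well-posed and describe the thin domain limit for convex velocity profiles \cite{Brenier,Grenier,MW}, but are ill-posed near some other profiles \cite{Renardy}.

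We answer both questions here for solutions without shocks. In contrast with the Euler case, our positive result needs no condition on the shape of the vertical profile. What matters is an algebraic condition on $f$ and $\lambda$, which the most common choice of these functions violates on an explicit interval of saturations.

\vskip 3mm
\noindent
{\bf Basic setup.}
Throughout, $I$ is an open interval, $f,\lambda\in C^\infty(I)$, and $\lambda>0$. We define
\begin{equation} \label{1.5}
\Theta:=f''\,(\lambda^2f')'.
\end{equation}
A solution on $[0,T]$ is {\it smooth} if $S,V\in C^\infty(\Omega\times[0,T])$. Since $S$ determines $V$ (see Section~\ref{S2}), we also call $S$ itself the solution. It is convenient to allow $\eps<0$, although $(\mathrm P_\eps)$ only depends on $\eps^2$.

\vskip 3mm
\noindent
{\bf Main results.}
The first theorem gives well-posedness, uniformly in the aspect ratio, and justifies the approximation.

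\begin{theorem} \label{T1}
Let $J\subseteq I$ be an open interval on which $\Theta\ge0$, and on which $f''$ either has no zeros or vanishes identically. Let $S_0\in C^\infty(\Omega)$ have values in $J$.

(i) There are $T>0$ and a neighborhood $\mathcal U$ of $S_0$ in $C^\infty(\Omega)$ such that for each $\eps\in[-1,1]$ and each initial datum $\tilde S_0\in\mathcal U$, the system $(\mathrm P_\eps)$ has a unique smooth solution $S^\eps$ on $[0,T]$. It depends smoothly on $(\eps,\tilde S_0)$, and for all $n$ we have
\begin{equation} \label{1.6}
\sup_{t\in[0,T]}\|S^\eps(t)\|_{H^n}\le C_n\big(1+\|\tilde S_0\|_{H^{n+r}}\big),
\end{equation}
with $r$ and $C_n$ independent of $(\eps,\tilde S_0)$, and $r$ also independent of $n$.

(ii) If the solution $S^0$ to $(\mathrm P_0)$ with datum $S_0$ is smooth on some interval $[0,T_*]$, then so is the solution $S^\eps$ with the same datum for all small $\eps$, and for all $n$ we have
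\[
\sup_{t\in[0,T_*]}\big(\|S^\eps(t)-S^0(t)\|_{H^n}+\|U^\eps(t)-U^0(t)\|_{H^n}\big)\le C_n\eps^2.
\]
\end{theorem}

{\it Remarks.}
1. The hypothesis holds whenever $\Theta>0$ on the range of $S_0$. The datum need not be small, monotone, or analytic, and no conditions are imposed on it at the walls.
\smallskip

2. Two classical cases with $\Theta\equiv0$ are also covered: miscible displacement without diffusion, where $f(s)=s$, and straight-line relative permeabilities, where $\lambda^2f'$ is constant.
\smallskip

3. This is well-posedness in $C^\infty$ with a fixed loss of derivatives. We do not determine the smallest possible $r$.
\smallskip

The second theorem shows that the sign condition is necessary.

\begin{theorem} \label{T2}
Let $d=1$, $Q\neq0$, and $\Theta(s_*)<0$ for some $s_*\in I$. Then each neighborhood of the constant $s_*$ in $C^\infty(\Omega)$ contains a datum $S_0$ for which the following hold for all $T>0$.

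(i) The model \eqref{1.1}, \eqref{1.4} has no solution in $H^1(\Omega\times(0,T))$ with datum $S_0$ and values in a compact subset of $I$.

(ii) If $\eps_j\to0$ and $S^{\eps_j}$ are smooth solutions to $(\mathrm P_{\eps_j})$ on $[0,T]$ with datum $S_0$, then $S^{\eps_j}$ does not converge in $L^1(\Omega\times(0,T))$.
\end{theorem}

{\it Remarks.}
1. At a zero of $f''$ we have $(\lambda^2f')'=2\lambda\lambda'f'$. So $\Theta$ takes negative values near each point where $f''$ changes sign and $\lambda'f'\neq0$, and the theorem applies to a generic S-shaped $f$.
\smallskip

2. The theorem does not exclude weak solutions that dissipate entropy from the start. The two theorems also leave out the degenerate case in which $\Theta\ge0$ on $J$ and $f''$ vanishes on a non-empty proper subset of $J$, apart from the instance below.
\smallskip

Finally, we consider quadratic relative permeabilities with viscosity ratio $M>0$, the standard example (used for instance in \cite{AR2}):
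\begin{equation} \label{1.7}
\lambda(s)=Ms^2+(1-s)^2 \qquad\text{and}\qquad f(s)=\frac{Ms^2}{\lambda(s)}.
\end{equation}
Let $s_M\in(0,1)$ solve $3s_M^2-2s_M^3=\frac1{M+1}$. Then $s_M=\frac12$ precisely when $M=1$.

\begin{theorem} \label{T3}
Assume \eqref{1.7}.

(i) If $M=1$, then the conclusions of Theorem \ref{T1} hold for all smooth $S_0:\Omega\to[0,1]$.

(ii) If $M\neq1$, then they hold for all smooth $S_0:\Omega\to[0,1]$ that avoid the closed interval with endpoints $s_M$ and $\frac12$, while Theorem \ref{T2} applies to each $s_*$ in its interior.
\end{theorem}

\vskip 3mm
\noindent
{\bf Discussion of the proofs and organization of the paper.}
In Section \ref{S2} we replace the two fluids by a continuum of fictitious species. Each moves with a multiple of $V$, and their densities add up to $\lambda(S)$. This is a kinetic formulation in the spirit of \cite{LPT}, built from the exponential representation of Stieltjes transforms (the Markov--Krein correspondence, see \cite{Kerov}). The condition $\Theta\ge0$ is what makes the densities non-negative.

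We then measure perturbations by the displacements of the species, following the Lagrangian view of Darcy flow in \cite{Otto}. The density-weighted sum of the displacements is divergence-free, so the pressure drops out of their energy, whatever $\eps$ is. Because the densities may vanish, this energy is degenerate. We control the resulting commutators by Glaeser's inequality $|m'|\le C\sqrt m$ for non-negative functions \cite{Glaeser}, which also closes top order estimates for Muskat interfaces touching a wall in \cite{Zlatos}. Sections \ref{S3}--\ref{S5} give a linear estimate that loses five derivatives but is uniform in $\eps$, and Section \ref{S6} deduces Theorem \ref{T1} from it via the Nash--Moser theorem.

When $\Theta<0$, a complex entropy of \eqref{1.1} can have zero vertical average. This average solves an elliptic equation in $(x,t)$, so unique continuation obstructs solvability (see \cite{Metivier} for related obstructions for non-hyperbolic first order systems). This gives Theorem \ref{T2} in Section \ref{S7}. Theorem \ref{T3} is proved in Section \ref{S8}.

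\section{Reformulation of $(\mathrm P_\eps)$ and the Start of the Proof of Theorem \ref{T1}} \label{S2}

Let $a:=\lambda f'$ and $b:=\lambda'f'$. Since $a'-b=\lambda f''$ and $a'+b=\lambda^{-1}(\lambda^2f')'$, we have
\begin{equation} \label{2.1}
\Theta=(a')^2-b^2.
\end{equation}
When $\nabla\cdot U=0$, the first equation in \eqref{1.1} reads
\begin{equation} \label{2.2}
S_t+a(S)V\cdot\nabla S=0,
\end{equation}
so smooth solutions preserve their range. We may therefore replace $J$ by a relatively compact subinterval containing the range of $S_0$. If $f''$ has no zeros in the original interval, then $a'\neq b$ and $|b|\le|a'|$ there, so $a'\ne0$ and $b/a'\in[-1,1)$. Writing this quotient as a function of $a$ and cutting it off, we obtain
\begin{equation} \label{2.3}
b=\gamma(a)\,a' \ \text{ on } J, \qquad\text{with } \gamma\in C_c^\infty(\R) \text{ and } -1\le\gamma<1.
\end{equation}
From now on we only use that either $f''\equiv0$ on $J$ or \eqref{2.3} holds.

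\vskip 3mm
\noindent
{\bf Darcy's law at a fixed time.}
A smooth vector field $F$ on $\Omega$ is {\it tangent} if $F^z=0$ on $\partial\Omega$. Let
\[
EF:=(F^h,\eps F^z) \qquad\text{and}\qquad \Pi F:=\Big(\nabla\cdot F,\int_\Omega F^h\,dy\Big).
\]
Let $\cN$ be the space of tangent fields with $\Pi F=0$. Let $\cV_\eps$ be the space of tangent fields $v$ with $(v^h,\eps^2v^z)=(P,0)+\nabla q$ for some $P\in\R^d$ and $q\in C^\infty(\Omega)$. Then
\begin{equation} \label{2.4}
\partial_zv^h=\eps^2\nabla_xv^z \qquad\text{and}\qquad \int_\Omega Ev\cdot EF\,dy=0 \qquad\text{for } v\in\cV_\eps,\ F\in\cN.
\end{equation}
The map $\iota_\eps W:=(W^h+\eps^2\int_0^z\nabla_xW^z\,dz',\,W^z)$ is a bijection from $\cV_0$ to $\cV_\eps$, with inverse $v\mapsto(v^h|_{z=0},v^z)$.

For smooth $\Lambda>0$ and tangent $F$, there is exactly one solution to
\begin{equation} \label{2.5}
v\in\cV_\eps \qquad\text{and}\qquad \Lambda v-F\in\cN,
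\end{equation}
and for each fixed $\eps$ it depends smoothly on $(\Lambda,F)$. Indeed, for $\eps\neq0$ this is a coercive Neumann problem for $(P,q)$, and $F\mapsto v$ is bounded on each $H^n$, with an $\eps$-dependent norm. For $\eps=0$, integration in $z$ gives a coercive elliptic problem for $v^h$ on $\T^d$, and then $\Lambda v^z=F^z+\int_0^z\nabla_x\cdot(F^h-\Lambda v^h)\,dz'$. Taking $\Lambda=\lambda(S)$ and $F=(Q,0)$ shows that $S$ determines $V$.

\vskip 3mm
\noindent
{\bf Splitting the fluids into species.}
The next lemma is the only place where the hypothesis on $f$ and $\lambda$ is used.

\begin{lemma} \label{L1}
There are a finite measure space $(\Sigma,d\sigma)$ and functions $\hat c_\sigma(s)\in\R$ and $\hat m_\sigma(s)\ge0$, measurable in $\sigma\in\Sigma$ and smooth in $s\in J$, with the following properties. They and each of their $s$-derivatives are bounded on $\Sigma\times J$. The measure $\nu_s:=\int_\Sigma\hat m_\sigma(s)\,\delta_{\hat c_\sigma(s)}\,d\sigma$ has mass $\lambda(s)$, and for all $\phi\in C^\infty(\R)$,
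\begin{equation} \label{2.6}
\frac d{ds}\Big(\frac1{\lambda(s)}\int c\,\phi(c)\,d\nu_s(c)\Big)=f'(s)\,\frac d{ds}\int\phi(c)\,d\nu_s(c).
\end{equation}
\end{lemma}

\begin{proof}
If $f'$ is constant, take $\nu_s:=\lambda(s)\delta_{a(s)}$. Otherwise we use \eqref{2.3}. Pick $L$ so that $(-L,L)$ contains $a(\bar J)$ and the support of $\gamma$, and write $a=a(s)$. For $\zeta\in\mathbb C\setminus[-L,L]$ let
\[
g(\zeta,s):=\frac1{\sqrt{\zeta^2-L^2}}\exp\left(\frac12\int_{-L}^L\frac{\gamma(r)\sgn(a-r)}{\zeta-r}\,dr\right),
\]
with the branch for which $\zeta g\to1$ at infinity. Then $(\zeta-a)\partial_sg=bg$ by \eqref{2.3}, and so
\begin{equation} \label{2.7}
f'\,\partial_s(\lambda g)=bg+a\,\partial_sg=\zeta\,\partial_sg.
\end{equation}

The function $g(\cdot,s)$ extends continuously to both sides of the cut, except at $\pm L$ and $a$. There it is $O(|\zeta\mp L|^{-1/2})$ and $O(|\zeta-a|^{-\gamma(a)})$, respectively. As $\gamma<1$, Cauchy's formula gives
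\[
g(\zeta,s)=\int_{-L}^L\frac{w(c,a)}{\zeta-c}\,dc, \qquad\text{with } w(c,a):=-\frac1\pi\operatorname{Im}g(c+i0,s).
\]
In particular, $\int w\,dc=1$. By the Plemelj formula,
\[
w(c,a)=\frac{\cos(\frac\pi2\gamma(c))\,e^{k(c,a)}}{\pi\,|c-a|^{\gamma(c)}\sqrt{L^2-c^2}},
\]
where
\[
k(c,a):=\frac12\int_{-L}^L\frac{\gamma(r)-\gamma(c)}{c-r}\sgn(a-r)\,dr+\frac{\gamma(c)}2\ln(L^2-c^2)
\]
is smooth on $[-L,L]^2$. Since $|\gamma|\le1$, we have $w\ge0$. Let $d\nu_s:=\lambda(s)w(c,a)\,dc$.

Now pick an integer $n$ with $n(1-\max\gamma)\ge2$. Let $\Sigma$ consist of two copies of $(0,1)$, labeled $\pm$, each with $(1-\sigma^n)^{-1/2}$ times the Lebesgue measure. The substitution $c=\hat c_\sigma:=a+(\pm L-a)\sigma^n$ puts $\nu_s$ in the required form, with
\[
\hat m_\sigma=\frac{n\lambda}\pi\cos\big(\tfrac\pi2\gamma(\hat c_\sigma)\big)\,e^{k(\hat c_\sigma,a)}\,
\frac{(L\mp a)^{1/2-\gamma(\hat c_\sigma)}}{\sqrt{L\pm\hat c_\sigma}}\;\sigma^{n(1-\gamma(\hat c_\sigma))-1}.
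\]
Here $L\mp a$ and $L\pm\hat c_\sigma$ are bounded away from 0. The last exponent is at least 1, so the powers of $\ln\sigma$ produced by $s$-derivatives are harmless, and all these derivatives are bounded.

Finally, \eqref{2.7} is \eqref{2.6} for $\phi(c)=(\zeta-c)^{-1}$. Expansion at $\zeta=\infty$ gives \eqref{2.6} for polynomials. Both sides are continuous in $\phi\in C^1([-L,L])$ by the bounds just proved, so it holds for all $\phi$.
\end{proof}

Given a tangent field $V\in C([0,T];C^\infty)$, we let the species evolve by
\begin{equation} \label{2.8}
\partial_tc_\sigma+c_\sigma V\cdot\nabla c_\sigma=0 \qquad\text{and}\qquad \partial_tm_\sigma+\nabla\cdot(c_\sigma m_\sigma V)=0,
\end{equation}
and we define $\Lambda:=\int_\Sigma m_\sigma\,d\sigma$.

\begin{lemma} \label{L2}
Let $S,c_\sigma,m_\sigma\in C^1([0,T];C^\infty)$ solve \eqref{2.2} and \eqref{2.8}, with bounds uniform in $\sigma$ and with initial values $S_0$, $\hat c_\sigma(S_0)$, $\hat m_\sigma(S_0)$. If either $\lambda(S)V$ or $\Lambda V$ is divergence-free on $[0,T]$, then $\Lambda=\lambda(S)$.
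\end{lemma}

\begin{proof}
Let $R:=\lambda(S)^{-1}\nabla\cdot(\lambda(S)V)$. For functions $\phi(c,y,t)$, with $c\in\R$ an independent variable, let $D_c\phi:=\phi_t+cV\cdot\nabla\phi$ and $\nu[\phi]:=\int\phi\,d\nu_{S(y,t)}(c)$. From \eqref{2.2} and \eqref{2.6} we get
\begin{equation} \label{2.9}
\partial_t\nu[\phi]+\nabla\cdot(V\nu[c\phi])=\nu[D_c\phi+cR\phi].
\end{equation}
Let $\ell$ solve $D_c\ell=-R$ with $\ell|_{t=0}=0$. If $D_c\phi=0$, then \eqref{2.9} and \eqref{2.8} show that
\[
\int_\Omega\nu[e^{c\ell}\phi]\,dy \qquad\text{and}\qquad \int_\Omega\int_\Sigma m_\sigma\,\phi(c_\sigma,y,t)\,d\sigma dy
\]
are constant in time. They agree at $t=0$, and $\phi$ can be prescribed at any one time. Hence $\Lambda=\nu[e^{c\ell}]$, which proves the claim when $R\equiv0$.

Assume instead that $\nabla\cdot(\Lambda V)=0$. Let $\phi_1:=\int_0^\ell e^{cr}dr$ and $\phi_2:=\int_0^\ell re^{cr}dr$, so that
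\[
c\phi_1=e^{c\ell}-1,\qquad D_c\phi_1+cR\phi_1=-R,\qquad D_c\phi_2+cR\phi_2=-R\phi_1.
\]
Then \eqref{2.9} gives $\partial_t\nu[\phi_1]+\nabla\cdot((\Lambda-\lambda(S))V)=-\lambda(S)R$. This says that $\partial_t\nu[\phi_1]=0$, so $\nu[\phi_1]\equiv0$. Therefore
\[
\frac d{dt}\int_\Omega\nu[\phi_2]\,dy=-\int_\Omega R\,\nu[\phi_1]\,dy=0.
\]
Since $\phi_2$ vanishes initially and is positive wherever $\ell\neq0$, we have $\ell=0$ almost everywhere with respect to $\nu_S$. Thus $\Lambda=\nu[1]=\lambda(S)$.
\end{proof}

\vskip 3mm
\noindent
{\bf The nonlinear map.}
By Lemma \ref{L2}, solving $(\mathrm P_\eps)$ on a short interval $[0,\tau]$ amounts to finding $V(t)\in\cV_\eps$ with $\Pi(\Lambda V)=(0,Q)$. We rescale this interval to $[0,1]$, which only multiplies $c_\sigma$ by $\tau$. So let
\[
\mathbf X:=C([0,1];\cV_0) \qquad\text{and}\qquad \mathbf Y:=C\big([0,1];\{g\in C^\infty(\Omega):\textstyle\int_\Omega g\,dy=0\}\times\R^d\big),
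\]
graded by the norms $\sup_t\|\cdot\|_{H^n}$. For $W\in\mathbf X$, let $V:=\iota_\eps W$, solve \eqref{2.8} with initial values $\tau\hat c_\sigma(S_0)$ and $\hat m_\sigma(S_0)$, and set
\[
\cF(\eps,\tau,S_0,W):=\Pi(\Lambda V)-(0,Q)\in\mathbf Y.
\]
When $\tau=0$ we have $\Lambda=\lambda(S_0)$. So for each $\eps_0\in[-1,1]$, solving \eqref{2.5} gives a time-independent $W_0$ with $\cF(\eps_0,0,S_0,W_0)=0$. We let all four arguments vary in a small open neighborhood $\cO$ of this point, in which $|\eps|<2$.

We use the terminology of \cite{Hamilton}. A map $P$ is {\it tame} if it is continuous and locally satisfies $\|P(u)\|_n\le C_n(1+\|u\|_{n+r})$, with $r$ independent of $n$. It is {\it smooth tame} if it is smooth, and it and all its derivatives are tame. The space $C^\infty(\Omega)$ is a tame space \cite[Section II.1.3]{Hamilton}. This property passes to ranges of tame projections and to spaces of continuous functions on $[0,1]$ with values in them, so $\mathbf X$ and $\mathbf Y$ are tame.

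Let $X_\sigma$ solve $\partial_tX_\sigma=\tau\hat c_\sigma(S_0(y))V(X_\sigma,t)$ with $X_\sigma(y,0)=y$. If $\cO$ is small, each $X_\sigma(\cdot,t)$ preserves both walls and is $C^5$-close to the identity, so it is a diffeomorphism of $\Omega$. Moreover,
\begin{equation} \label{2.10}
c_\sigma\circ X_\sigma=\tau\hat c_\sigma(S_0) \qquad\text{and}\qquad m_\sigma\circ X_\sigma=\frac{\hat m_\sigma(S_0)}{\det\nabla X_\sigma}.
\end{equation}
With the gradients thus bounded, the usual $H^n$ estimates for transport by tangent fields give tame bounds on $c_\sigma$ and $m_\sigma$. Their derivatives in $(\eps,\tau,S_0,W)$ solve linear transport equations whose sources are polynomials in quantities estimated before, so these obey tame bounds too. All the bounds are uniform in $\sigma$, so $\cF$ is smooth tame on $\cO$. The same holds for the solution $S$ of the rescaled \eqref{2.2}.

Since $\hat m_\sigma\ge0$ is bounded in $C^2(J)$, Taylor's formula gives Glaeser's inequality $|\hat m_\sigma'|\le C\sqrt{\hat m_\sigma}$ on compact subsets of $J$. Let
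\[
A_j:=1+\sup_{t,\sigma}\big(\|V\|_{C^{j+4}}+\|c_\sigma\|_{C^{j+4}}+\|m_\sigma\|_{C^{j+4}}\big).
\]
From \eqref{2.10} we now see that, uniformly on $\cO$,
\begin{equation} \label{2.11}
A_0\le C,\qquad \Lambda\ge C^{-1},\qquad |\nabla m_\sigma|\le C\sqrt{m_\sigma}.
\end{equation}

\vskip 3mm
\noindent
{\bf The linearized problem.}
Fix any point of $\cO$, not necessarily a zero of $\cF$. We drop the subscript $\sigma$ and write
\[
D:=\partial_t+cV\cdot\nabla \qquad\text{and}\qquad \av\phi:=\int_\Sigma m_\sigma\phi_\sigma\,d\sigma.
\]
If $V$ is varied in a direction $v\in C([0,1];\cV_\eps)$, then the variation of $X$ is $(c\eta)\circ X$, where
\begin{equation} \label{2.12}
D\eta=v+c\,\eta\cdot\nabla V \qquad\text{and}\qquad \eta|_{t=0}=0.
\end{equation}
The field $\eta$ is tangent because $D\eta^z=c\,\eta^z\partial_zV^z$ on $\partial\Omega$. Since $m$ is the push-forward of its initial value by $X$, its variation is $-\nabla\cdot(cm\eta)$. So the variation of $\cF$ is $\Pi(\Lambda v-V\,\nabla\cdot B)$, where $B:=\av{c\eta}$. From \eqref{2.8} and \eqref{2.12} we obtain
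\[
\partial_t\av\eta=\Lambda v-K, \qquad\text{with } K:=\sum_j\partial_j(V^jB)-B\cdot\nabla V.
\]
As $V$ and $B$ are tangent, so is $K$, and
\begin{equation} \label{2.13}
K-V\,\nabla\cdot B=\sum_j\partial_j(V^jB-B^jV)\in\cN.
\end{equation}
The variation of $\cF$ is therefore $\Pi(\Lambda v-K)=\partial_t\Pi\av\eta$.

Each $(g,k)\in\mathbf Y$ equals $\Pi G$ for the tangent field $G:=(k+\nabla_x\Delta_x^{-1}\bar g,\int_0^z(g-\bar g)\,dz')$, where $\bar g:=\int_0^1g\,dz$. Let $\cG(t):=\int_0^tG\,dt'$. Inverting $\partial_W\cF$ then means solving \eqref{2.12} together with the case $\kappa=0$ of
\begin{equation} \label{2.14}
\Phi-\cG\in\cN \ \text{ for all } t\in[0,1], \qquad\text{where } \Phi:=\av\eta+\kappa\Lambda v.
\end{equation}
The parameter $\kappa\in[0,1]$ will serve to construct solutions. Let
\[
\cA F(t):=\frac1\kappa\int_0^te^{-(t-t')/\kappa}F(t')\,dt'
\]
if $\kappa>0$, and $\cA F:=F$ if $\kappa=0$. Applying $\Pi$ to \eqref{2.14} and solving for $\Pi(\Lambda v)$ gives
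\begin{equation} \label{2.15}
\Lambda v-\cA(K+G)\in\cN.
\end{equation}
In the next three sections we show that each solution $v\in C([0,1];\cV_\eps)$ of \eqref{2.12}, \eqref{2.14} satisfies the a priori estimate
\begin{equation} \label{2.16}
\sup_t\|v\|_{H^{N-5}}\le C_N\Big(\sup_t\|G\|_{H^N}+A_N\sup_t\|G\|_{L^2}\Big)
\end{equation}
for all $N\ge6$, with $C_N$ independent of $\kappa$ and of the point of $\cO$ (in particular, of $\eps$).

\section{A Weighted Energy Estimate} \label{S3}

Fix $N\ge6$. The symbol $\lesssim$ denotes inequalities with constants like $C_N$ above. Let $\mu:=A_N^{1/N}\ge1$, so that $A_j\lesssim\mu^j$ for $0\le j\le N$ by \eqref{2.11} and interpolation. With $\rho(z):=z(1-z)$, consider the two families of commuting operators
\[
Z=(Z_0,\dots,Z_{d+1}):=(\mu,\nabla_x,\rho\,\partial_z) \qquad\text{and}\qquad \tilde Z:=(\mu,\nabla_x,\partial_z).
\]
Counting multiplication by $\mu$ as a derivative is what will make our estimates tame. Define the conormal norms
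\[
|\phi|_n^2:=\sum_{|\alpha|=n}\|Z^\alpha\phi\|_{L^2}^2 \qquad\text{and}\qquad
[\phi]_n^2:=\int_\Sigma\Big(|\phi_\sigma|_{n-1}^2+\sum_{|\alpha|=n}\|\sqrt{m_\sigma}\,Z^\alpha\phi_\sigma\|_{L^2}^2\Big)d\sigma,
\]
the latter for $\sigma$-dependent functions and $n\ge1$. Let $\|\phi\|_n$ and $\db\phi_n$ be the same norms with $\tilde Z$ in place of $Z$. Note that $\mu|\phi|_{n-1}\le|\phi|_n\lesssim\|\phi\|_n$. With
\[
\Gamma:=\sup_t\|G\|_N\lesssim\sup_t\|G\|_{H^N}+A_N\sup_t\|G\|_{L^2},
\]
estimate \eqref{2.16} will follow from $\|v\|_{N-5}\lesssim\Gamma$.

A {\it coefficient} is a polynomial in $z$, $\eps$, $\Lambda^{-1}$, $V^z/\rho$, and the spatial derivatives of $V,c,m,\Lambda$ of orders $0,1,2$. Each coefficient $k$ satisfies
\begin{equation} \label{3.1}
\|k\|_{C^j}\lesssim\mu^{\max\{j-2,0\}} \qquad\text{for } j\le N+2.
\end{equation}
Since $V$ is tangent, $V\cdot\nabla$ is a combination of $Z_1,\dots,Z_{d+1}$ with such coefficients.

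Let $1\le n\le N-1$ and $|\alpha|=n$. The following bounds hold as written, and also for $\tilde Z$ and its norms:
\begin{gather}
|k\phi|_n\lesssim|\phi|_n,\qquad [k\phi]_n\lesssim[\phi]_n,\qquad \|Z^\alpha(k\phi)-kZ^\alpha\phi\|_{L^2}\lesssim|\phi|_{n-1}, \label{3.2}\\
|\av\phi|_n+\Big|\int_\Sigma\phi\,\nabla m\,d\sigma\Big|_n+\big|Z^\alpha\av\phi-\av{Z^\alpha\phi}\big|_1\lesssim[\phi]_n, \label{3.3}\\
\int_\Sigma\|\sqrt m\,(Z^\alpha D-DZ^\alpha)\phi\|_{L^2}^2\,d\sigma\lesssim[\phi]_n^2. \label{3.4}
\end{gather}
To see this, expand by the Leibniz rule. Each term has $j$ derivatives on a coefficient and at most $n+1-j$ operators on $\phi$. If fewer than $n$ operators act on $\phi$, then \eqref{3.1} bounds the term by $|\phi|_{n-1}$. The remaining terms have exactly $n$ operators on $\phi$ and a bounded coefficient. In \eqref{3.3} this coefficient is $m$ or a first derivative of $m$, so it is $O(\sqrt m)$ by \eqref{2.11}.

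\begin{lemma} \label{L3}
Let $1\le n\le N-1$. Assume that $D\phi=u+F$, with $u$ independent of $\sigma$, and let $\Psi:=\av\phi+\kappa\Lambda u$. Let $H(t)\ge|u|_{n-1}$ be such that
\begin{equation} \label{3.5}
\Big|\int_\Omega\psi\,Z^\alpha u\,dy\Big|\le H|\psi|_1 \qquad\text{for all } |\alpha|=n \text{ and } \psi\in C^\infty(\Omega).
\end{equation}
Then
\begin{equation} \label{3.6}
\frac d{dt}[\phi]_n^2\le2\sum_{|\alpha|=n}\int_\Omega Z^\alpha u\,Z^\alpha\Psi\,dy+C\big([\phi]_n^2+[F]_n^2+H^2\big).
\end{equation}
The same is true for $\tilde Z$ and its norms.
\end{lemma}

{\it Remark.}
By \eqref{3.5}, the sum in \eqref{3.6} is at most $CH|\Psi|_{n+1}$. For the family $Z$ we can take $H=C|u|_{n-1}$, because integration by parts produces no boundary terms.

\begin{proof}
The usual transport estimate bounds $\frac d{dt}\int_\Sigma|\phi|_{n-1}^2\,d\sigma$ by the last term in \eqref{3.6}. By \eqref{2.8}, we have $\frac d{dt}\int_\Omega m\psi^2dy=2\int_\Omega m\psi\,D\psi\,dy$ for all $\psi$. So for $|\alpha|=n$, \eqref{3.4} gives
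\[
\frac d{dt}\int_\Omega\av{(Z^\alpha\phi)^2}\,dy\le2\int_\Omega Z^\alpha u\,\av{Z^\alpha\phi}\,dy+C\big([\phi]_n^2+[F]_n^2\big).
\]
Now substitute
\[
\av{Z^\alpha\phi}=Z^\alpha\Psi-\big(Z^\alpha\av\phi-\av{Z^\alpha\phi}\big)-\kappa Z^\alpha(\Lambda u).
\]
The second term contributes at most $CH[\phi]_n$, by \eqref{3.3} and \eqref{3.5}. By \eqref{3.2} and \eqref{2.11}, the third contributes at most
\[
\kappa\big(-C^{-1}\|Z^\alpha u\|_{L^2}^2+C\|Z^\alpha u\|_{L^2}|u|_{n-1}\big)\lesssim H^2. \qedhere
\]
\end{proof}

\section{Estimates on Conormal Derivatives} \label{S4}

The orthogonality in \eqref{2.4} survives conormal differentiation, up to lower order terms.

\begin{lemma} \label{L4}
Let $v\in\cV_\eps$ and $n\le N-1$.

(i) If $F\in\cN$ and $|\alpha|=n\ge1$, then
\[
\Big|\int_\Omega Z^\alpha Ev\cdot Z^\alpha EF\,dy\Big|\lesssim\min\big\{|Ev|_{n-1}|EF|_n,\ |Ev|_n|EF|_{n-1}\big\}.
\]

(ii) If $\Lambda v-F\in\cN$, then $|Ev|_n\lesssim|EF|_n$.
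\end{lemma}

\begin{proof}
(i) Both $\cV_\eps$ and $\cN$ are preserved by $Z_0,\dots,Z_d$. Let
\[
\mathcal Lv:=(\rho\,\partial_zv^h,\partial_z(\rho v^z)) \qquad\text{and}\qquad \mathcal L'F:=(\partial_z(\rho F^h),\rho\,\partial_zF^z).
\]
These fields are tangent. By \eqref{2.4} we have $((\mathcal Lv)^h,\eps^2(\mathcal Lv)^z)=\eps^2\nabla(\rho v^z)$, so $\mathcal Lv\in\cV_\eps$. Also $\nabla\cdot\mathcal L'F=\partial_z(\rho\,\nabla\cdot F)=0$ and $\int_\Omega(\mathcal L'F)^h\,dy=0$, so $\mathcal L'F\in\cN$. Hence the integral vanishes if $Z_{d+1}$ is replaced by $\mathcal L$ in the first factor and by $\mathcal L'$ in the second.

On each component, $\mathcal L$ and $\mathcal L'$ act as $Z_{d+1}$ or $Z_{d+1}+\rho'$. The integral is thus a sum of terms
\[
\int_\Omega k(z)\,Z^\beta(Ev)^i\,Z^{\beta'}(EF)^i\,dy,
\]
with $k$ a polynomial, $|\beta|,|\beta'|\le n$, and $|\beta|+|\beta'|<2n$. At most one integration by parts now gives either bound.

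(ii) For $n=0$ this follows from \eqref{2.4}. For $|\alpha|=n\ge1$, part (i) applied to $\Lambda v-F$, together with \eqref{3.2}, gives
\[
\int_\Omega\Lambda|Z^\alpha Ev|^2\,dy\lesssim|Ev|_n\big(|EF|_n+|Ev|_{n-1}\big),
\]
and we conclude by induction.
\end{proof}

\vskip 3mm
\noindent
{\bf Estimates on $\eta^h$ and $\eps\eta^z$.}
Let $n:=N-1$ and $Y_1(t):=\Gamma+\sup_{t'\le t}[E\eta(t')]_n$. The identity $\partial_zV^h=\eps^2\nabla_xV^z$ shows that for any vector $F$,
\[
E(F\cdot\nabla V)=\big(F^h\cdot\nabla_xV^h+(\eps F^z)\,\eps\nabla_xV^z,\ \ \eps F^h\cdot\nabla_xV^z+(\eps F^z)\,\partial_zV^z\big).
\]
This is a matrix of coefficients applied to $EF$, with no negative powers of $\eps$. So \eqref{3.2} and \eqref{3.3} give
\begin{equation} \label{4.1}
[E(c\,\eta\cdot\nabla V)]_n\lesssim Y_1 \qquad\text{and}\qquad |EK|_{n-1}\lesssim|EB|_n\lesssim Y_1.
\end{equation}
We apply Lemma \ref{L4}(ii) to $v$ via \eqref{2.15}, and to $\kappa v$ via \eqref{2.14}. This gives $|Ev|_{n-1}+\kappa|Ev|_n\lesssim Y_1$, and then also $|E\Phi|_n\lesssim Y_1$.

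Now use Lemma \ref{L3} for each component of $E\eta$, so that $u$ and $\Psi$ are the components of $Ev$ and $E\Phi$. Split $\Phi=(\Phi-\cG)+\cG$. Lemma \ref{L4}(i) for the first part and integration by parts for the second show that for $|\alpha|=n$,
\[
\Big|\int_\Omega Z^\alpha Ev\cdot Z^\alpha E\Phi\,dy\Big|\lesssim|Ev|_{n-1}\big(|E\Phi|_n+|\cG|_{n+1}\big)\lesssim Y_1^2.
\]
Hence $\frac d{dt}[E\eta]_n^2\lesssim Y_1^2$. Since $\eta|_{t=0}=0$, Gr\"onwall's inequality yields $Y_1\lesssim\Gamma$. In particular,
\begin{equation} \label{4.2}
[\eta^h]_{N-1}+|\Phi^h|_{N-1}+|v^h|_{N-2}+|K^h|_{N-2}\lesssim\Gamma.
\end{equation}

\vskip 3mm
\noindent
{\bf Estimates on $\eta^z$.}
We next remove the factor $\eps$ from the vertical component, at the cost of two derivatives. Let $n:=N-3$ and $Y_2(t):=\Gamma+\sup_{t'\le t}[\eta^z(t')]_n$. Each $F\in\cN$ satisfies $F^z=-\int_0^z\nabla_x\cdot F^h\,dz'$ and $Z_{d+1}F^z=-\rho\,\nabla_x\cdot F^h$, so $|F^z|_j\lesssim|F^h|_{j+1}$. We apply this to \eqref{2.14} and \eqref{2.15}. By \eqref{4.2} and $|K^z|_{n-1}\lesssim[\eta]_n\lesssim Y_2$, we obtain
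\[
|\Phi^z|_{n+1}\lesssim\Gamma \qquad\text{and}\qquad |v^z|_{n-1}\lesssim Y_2.
\]
We also have $[c\,\eta\cdot\nabla V^z]_n\lesssim Y_2$. So Lemma \ref{L3} with $(\phi,u,\Psi)=(\eta^z,v^z,\Phi^z)$ and the remark after it give $\frac d{dt}[\eta^z]_n^2\lesssim Y_2^2$. Thus $Y_2\lesssim\Gamma$, and with \eqref{4.2} we conclude that
\begin{equation} \label{4.3}
[\eta]_{N-3}+|v|_{N-4}\lesssim\Gamma.
\end{equation}

\section{Estimates on Normal Derivatives} \label{S5}

Let $n:=N-5$ and $Y_3(t):=\Gamma+\sup_{t'\le t}\db{\eta(t')}_{n+1}$. Define
\[
\xi:=\nabla\cdot\eta \qquad\text{and}\qquad \omega:=\partial_z\eta^h-\eps^2\nabla_x\eta^z,
\]
so that $\partial_z\eta=(\omega+\eps^2\nabla_x\eta^z,\ \xi-\nabla_x\cdot\eta^h)$. By induction on the number of $z$-derivatives, each $\tilde Z^\alpha\eta$ is a linear combination, with bounded constant factors, of terms $\tilde Z^\beta\eta$ with $|\beta|=|\alpha|$ and no $z$-derivatives, and terms $\tilde Z^\beta\xi$, $\tilde Z^\beta\omega$ with $|\beta|=|\alpha|-1$. So \eqref{4.3} gives
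\begin{equation} \label{5.1}
\db\eta_{n+1}\lesssim\Gamma+\db\xi_n+\db\omega_n.
\end{equation}
The same argument for $v$, with \eqref{2.4} and induction on $j$, gives
\begin{equation} \label{5.2}
\|v\|_j\lesssim|v|_j+\|\nabla\cdot(\Lambda v)\|_{j-1} \qquad\text{for } 1\le j\le n+1.
\end{equation}
From \eqref{2.13}--\eqref{2.15} we have
\begin{equation} \label{5.3}
\nabla\cdot(\Lambda v)=\cA\big(\nabla\cdot G+\nabla\cdot(V\,\nabla\cdot B)\big) \qquad\text{and}\qquad \kappa\nabla\cdot(\Lambda v)=\nabla\cdot(\cG-\av\eta).
\end{equation}
Since $\|B\|_{n+1}+\|\av\eta\|_{n+1}\lesssim Y_3$, it follows from \eqref{5.2} and \eqref{4.3} that
\begin{equation} \label{5.4}
\|v\|_n+\kappa\|v\|_{n+1}\lesssim Y_3.
\end{equation}

Differentiating \eqref{2.12} and using \eqref{2.4}, we find that
\[
D\omega=F' \qquad\text{and}\qquad D\xi=u+F, \qquad\text{with } u:=\nabla\cdot v.
\]
Here $F$ and $F'$ are sums of coefficients times components of $\eta$ and $\nabla\eta$, so $\db F_n+\db{F'}_n\lesssim Y_3$. We apply Lemma \ref{L3} for $\tilde Z$ to both equations. For the first it directly gives $\frac d{dt}\db\omega_n^2\lesssim Y_3^2$. For the second, \eqref{2.14} shows that
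\[
\Psi=\av\xi+\kappa\Lambda u=\nabla\cdot\cG-\int_\Sigma\eta\cdot\nabla m\,d\sigma-\kappa\,v\cdot\nabla\Lambda.
\]
So $\|\Psi\|_{n+1}\lesssim Y_3$ by \eqref{3.3} and \eqref{5.4}.

It remains to check that we can take $H\lesssim Y_3$. We have $\|u\|_{n-1}\lesssim Y_3$ by \eqref{5.4}. The operator $V\cdot\nabla$ is conormal and $\cA$ commutes with each $Z_j$. Hence $u=\Lambda^{-1}(\nabla\cdot(\Lambda v)-v\cdot\nabla\Lambda)$, together with \eqref{5.3} and \eqref{5.4}, yields a decomposition
\[
u=u_0+\sum_{j=1}^{d+1}Z_ju_j, \qquad\text{with } \sum_{j=0}^{d+1}\|u_j\|_n\lesssim Y_3.
\]
For $|\alpha|=n$, the commutator of $\tilde Z^\alpha$ and $Z_j$ has order at most $n$, and $Z_j$ can be integrated by parts without boundary terms. Therefore $|\int_\Omega\psi\,\tilde Z^\alpha u\,dy|\lesssim Y_3\|\psi\|_1$, as required.

We conclude that $\frac d{dt}(\db\xi_n^2+\db\omega_n^2)\lesssim Y_3^2$. By \eqref{5.1} and Gr\"onwall's inequality, $Y_3\lesssim\Gamma$. Now \eqref{5.4} gives $\|v\|_{N-5}\lesssim\Gamma$, which proves \eqref{2.16}.

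\section{Existence and Uniqueness of Solutions} \label{S6}

\noindent
{\bf The linear problem.}
First let $\kappa>0$ and $\eps\ne0$. Then \eqref{2.14} says that $v(t)$ solves \eqref{2.5} with $F=\kappa^{-1}(\cG-\av\eta)$. The solution operator of \eqref{2.5} is bounded on each $H^n$, and \eqref{2.12} gives $\|\av\eta(t)\|_{H^n}\le C\int_0^t\|v\|_{H^n}\,dt'$. So Picard iteration converges in each $C([0,1];H^n)$ and produces a solution.

To reach $\kappa=0$ and any $\eps$, take $0<\kappa_j\to0$ and $0\neq\eps_j\to\eps$, keeping $(\tau,S_0,W)$ fixed. By \eqref{2.16}, a subsequence of the solutions $v_j$ converges weakly-$*$ in each $L^\infty([0,1];H^n)$ to some $v$, and $v(t)\in\cV_\eps$ for almost all $t$. The corresponding $\eta_j$ are Lipschitz in time with values in each $H^n$, uniformly in $j$ and $\sigma$. So for each $\sigma$ they converge in $C([0,1];C^\infty)$ to the solution of \eqref{2.12}, and $K_j\to K$ in this space by dominated convergence. The limit of \eqref{2.15} is $\Lambda v-K-G\in\cN$ for almost all $t$. This is an instance of \eqref{2.5} with data continuous in $t$, so $v\in C([0,1];\cV_\eps)$ and the relation holds for all $t$.

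Thus $\partial_W\cF$ is onto at each point of $\cO$. By \eqref{2.16} and the tame bounds on $A_N$, it is one-to-one and its inverse satisfies tame estimates. The inverse is also jointly continuous in the point of $\cO$ and its argument. This follows from these estimates and the identity $T_1^{-1}-T_2^{-1}=T_1^{-1}(T_2-T_1)T_2^{-1}$ for invertible linear maps.

\vskip 3mm
\noindent
{\bf Proof of Theorem \ref{T1}(i).}
We use the following form of the Nash--Moser theorem \cite[Theorems II.3.1.1 and III.1.1.1]{Hamilton}. {\it Let $P$ be a smooth tame map from an open subset of a tame space to a tame space. If its derivative is invertible at each point, and the inverses form a continuous tame family, then $P$ is locally invertible and its local inverses are smooth tame.}

This applies to $P(\eps,\tau,S_0,W):=(\eps,\tau,S_0,\cF(\eps,\tau,S_0,W))$, whose derivative is triangular. So near $(\eps_0,0,S_0,W_0)$, the zeros of $\cF$ are exactly the graph of a smooth tame map $(\eps,\tau,\tilde S_0)\mapsto W$. Fix a small $\tau>0$, undo the time scaling, and solve \eqref{2.2}. By Lemma \ref{L2}, we obtain a solution to $(\mathrm P_\eps)$ on $[0,\tau]$ that is a smooth tame function of $(\eps,\tilde S_0)$. Smoothness in time follows by using \eqref{2.2} and \eqref{2.5} alternately.

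Next, consider any smooth solution to $(\mathrm P_{\eps_0})$ with datum $S_0$, and let $W_\tau(t):=\iota_{\eps_0}^{-1}V(\tau t)$. Then $W_\tau\to W_0$ in $\mathbf X$ as $\tau\to0^+$, and $\cF(\eps_0,\tau,S_0,W_\tau)=0$ for small $\tau$ by Lemma \ref{L2}. Hence any two smooth solutions agree for a short time. Their range stays in $J$, so this argument can be restarted at any time, which proves uniqueness. Covering $[-1,1]$ by finitely many neighborhoods of points $\eps_0$ now gives (i), with \eqref{1.6} being the tame estimate.

\vskip 3mm
\noindent
{\bf Proof of Theorem \ref{T1}(ii).}
The set $\{S^0(t):t\in[0,T_*]\}$ is compact in $C^\infty(\Omega)$. So finitely many neighborhoods from (i) cover it, and they have a common existence time. Composing finitely many of the solution maps from (i), we see that $S^\eps$ exists on $[0,T_*]$ for small $|\eps|$, and that $\eps\mapsto(S^\eps,U^\eps)$ is smooth with values in $C([0,T_*];C^\infty)$. By uniqueness this map is even, so its derivative at 0 vanishes. Taylor's formula finishes the proof.

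\section{Proof of Theorem \ref{T2}} \label{S7}

For $\zeta\in\mathbb C\setminus\R$, let
\[
q_\zeta(s):=\exp\int_{s_*}^s\frac{b(r)}{\zeta-a(r)}\,dr \qquad\text{and}\qquad e_\zeta:=\lambda q_\zeta.
\]
As in \eqref{2.7}, we have $f'e_\zeta'=\zeta q_\zeta'$. So solutions to which the chain rule applies satisfy
\begin{equation} \label{7.1}
\partial_te_\zeta(S)+\zeta\,\nabla\cdot(e_\zeta(S)V)=0.
\end{equation}

\vskip 3mm
\noindent
{\bf Choice of the datum.}
Let $\alpha:=a'(s_*)$ and $\beta:=b(s_*)$, so that $|\alpha|<|\beta|$ by \eqref{2.1}. As $\delta\to0^+$, we have
\[
q_{a(s_*)+\delta\omega}(s_*+\delta\theta)\to g(\theta,\omega):=\exp\int_0^\theta\frac\beta{\omega-\alpha r}\,dr,
\]
uniformly in $\theta\in[0,1]$ and locally uniformly in $\omega\in\mathbb C\setminus\R$. Let
\[
\omega_0:=\frac\alpha{1-e^{-i\pi\alpha/\beta}} \ \text{ if } \alpha\ne0 \qquad\text{and}\qquad \omega_0:=\frac\beta{i\pi} \ \text{ if } \alpha=0.
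\]
For $\alpha\neq0$ we have $g(1,\omega)=(1-\alpha/\omega)^{-\beta/\alpha}$, with the principal branch, and for $\alpha=0$ we have $g(1,\omega)=e^{\beta/\omega}$. Because $|\pi\alpha/\beta|<\pi$, in both cases $\omega_0\notin\R$ and $g(1,\omega_0)=-1$.

So if $\theta(z)$ is the characteristic function of $(\frac12,1]$, then the holomorphic function
\[
\omega\mapsto\int_0^1g(\theta(z),\omega)\,dz=\frac{1+g(1,\omega)}2
\]
vanishes at $\omega_0$. This zero is isolated, since the function tends to 1 at infinity. By Hurwitz's theorem, a non-real isolated zero persists when $\theta$ is replaced by a smooth $\theta:[0,1]\to[0,1]$ close to it in $L^1$. Fix such a $\theta$. By Hurwitz's theorem again, for each small $\delta>0$ there is $\zeta\notin\R$ with
\[
\int_0^1e_\zeta(s_*+\delta\theta(z))\,dz=0.
\]
Let $\chi:\T\to[0,1]$ be smooth, equal to 1 on an open interval $I_0$, and equal to 0 at some point. Set $S_0(x,z):=s_*+\delta\chi(x)\theta(z)$, which tends to $s_*$ in $C^\infty(\Omega)$ as $\delta\to0$. Then
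\begin{equation} \label{7.2}
\bar e_0(x):=\int_0^1e_\zeta(S_0(x,z))\,dz \quad\text{vanishes on $I_0$, and equals $\lambda(s_*)>0$ where $\chi=0$.}
\end{equation}

\vskip 3mm
\noindent
{\bf Unique continuation.}
We claim that there is no measurable $S$ on $\Omega\times(0,T)$, with values in a compact subset of $I$, for which
\[
\bar e:=\int_0^1e_\zeta(S)\,dz \qquad\text{and}\qquad P:=Q\Big(\int_0^1\lambda(S)\,dz\Big)^{-1}
\]
satisfy, in the weak sense,
\begin{equation} \label{7.3}
\partial_t\bar e+\zeta\,\partial_x(P\bar e)=0 \qquad\text{and}\qquad \bar e|_{t=0}=\bar e_0.
\end{equation}
Otherwise there is a Lipschitz function $\psi:\R\times[0,T)\to\mathbb C$ with $\psi_x=\bar e$, $\psi_t=-\zeta P\bar e$, and $\psi_x(\cdot,0)=\bar e_0$. By \eqref{7.2}, $\psi$ is constant on $I_0\times\{0\}$, and we extend it by this constant to $I_0\times(-1,0]$. On the connected open set $(\R\times(0,T))\cup(I_0\times(-1,0])$, it is then locally Lipschitz. For $t>0$, its Jacobian is $-P\operatorname{Im}\zeta\,|\bar e|^2$, while $|\nabla\psi|^2=(1+|\zeta|^2P^2)|\bar e|^2$.

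Since $P/Q$ lies between two positive constants, $\psi$ or its complex conjugate is quasiregular. By Sto\"ilow's factorization theorem \cite[Section 5.5]{AIM}, a quasiregular map of a planar domain is a holomorphic function composed with a homeomorphism. As $\psi$ is constant on an open set, it must be constant. So $\bar e_0\equiv0$, which contradicts \eqref{7.2} and proves the claim.

\vskip 3mm
\noindent
{\bf Proof of (i).}
For a solution as in (i), \eqref{1.4} gives $U^h\in H^1\cap L^\infty$ and $U^z,\partial_zU^z\in L^2$, with $U^z=0$ on the walls. This justifies the product and chain rules that lead to \eqref{7.1}. Since $V^h=P$, integration in $z$ yields \eqref{7.3}, a contradiction.

\vskip 3mm
\noindent
{\bf Proof of (ii).}
Assume that $S^{\eps_j}\to S$ in $L^1$, and let $V_j$ be the corresponding fields from \eqref{1.2}. All $S^{\eps_j}$ have the same range as $S_0$, so $\lambda(S^{\eps_j})$ and $e_\zeta(S^{\eps_j})$ converge in $L^2$. By \eqref{2.4},
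\[
\int_\Omega\lambda(S^{\eps_j})|EV_j|^2\,dy=Q\int_\Omega V_j^h\,dy,
\]
so $V_j^h$ and $\eps_jV_j^z$ are bounded in $L^2$. A subsequence of $V_j^h$ converges weakly, and its limit is independent of $z$ because $\partial_zV_j^h=\eps_j\partial_x(\eps_jV_j^z)\to0$ in distributions. This limit equals $P$, since $\int_0^1\lambda(S^{\eps_j})V_j^h\,dz=Q$. Integrating \eqref{7.1} in $z$ and passing to the limit in its weak form again gives \eqref{7.3}, a contradiction.

\section{Proof of Theorem \ref{T3}} \label{S8}

We can take $I=\R$. From \eqref{1.7} we compute
\[
\lambda^2f'=2Ms(1-s) \qquad\text{and}\qquad f''=\frac{2M}{\lambda^3}\big[1-(M+1)(3s^2-2s^3)\big].
\]

\noindent
{\bf Proof of (i).}
If $M=1$, then $\lambda^2f'=1-\lambda$. So $a=\lambda^{-1}-1$ and
\[
b=\frac{\lambda'(1-\lambda)}{\lambda^2}=-\frac a{1+a}\,a'.
\]
Since $a([0,1])=[0,1]$, condition \eqref{2.3} holds on an open interval $J\supset[0,1]$. This is all that Sections \ref{S2}--\ref{S6} used.

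\vskip 3mm
\noindent
{\bf Proof of (ii).}
On $[0,1]$, the function $\Theta$ has the sign of $(s_M-s)(\frac12-s)$. It is therefore negative strictly between $s_M$ and $\frac12$, and positive outside the closed interval with these endpoints. If $S_0$ avoids that interval, then $\Theta>0$ on an open interval containing the range of $S_0$, because this range is compact and connected. Both claims now follow from Theorems \ref{T1} and \ref{T2}.

\end{document}
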